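\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tr}{v\cdot\nabla_x}

\title[Steady flows past an impermeable obstacle]{Steady flows past an impermeable obstacle, in the plane and in space, for the Boltzmann-Fermi-Dirac equation with bounded velocities}
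\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study steady flows of a Fermi gas past an obstacle, for the Boltzmann-Fermi-Dirac equation with velocities in a ball. In the plane, we construct a flow that converges at infinity to any prescribed supersonic equilibrium, exponentially fast upstream. In space, the equilibrium is arbitrary. The wall may be impermeable, and there is no restriction on the size or shape of the obstacle or on the Knudsen number. The proofs rest on the entropy balance and on one-sided estimates along transport lines.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a gas of fermions in steady motion around a compact obstacle $K\subset\R^d$, with $d=2$ or $d=3$. Its occupation number $f(x,v)\in[0,1]$ should satisfy
\begin{equation}\label{eq:problem}
\begin{cases}
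\tr f=Q(f) & \text{for } x\in\Omega=\R^d\setminus K,\\
f_-=\cR f_+ & \text{for } x\in\partial K,\\
f(x,\cdot)\to M & \text{as } |x|\to\infty.
\end{cases}
\end{equation}
Here $Q$ is the Uehling-Uhlenbeck collision operator, $\cR$ gives the particles leaving the wall in terms of those that hit it, and $M$ is a Fermi-Dirac distribution with bulk velocity $u$. The question is whether \eqref{eq:problem} can be solved when $u$ is not small and the obstacle is not small compared with the mean free path.

The case $d=2$ describes the flow past an infinite cylinder. It is the kinetic counterpart of Leray's plane exterior problem for the Navier-Stokes equations.

\medskip

Leray's method \cite{Leray} consists in solving approximate problems, bounding their Dirichlet integrals and passing to the limit. In space, Sobolev's inequality shows that the velocity at infinity survives this process. In the plane, a bound on the Dirichlet integral does not determine a constant at infinity. This is a long-standing difficulty, see \cite{GW,Amick}, and \cite{KR,Zhang} for positive results under smallness conditions.

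For a kinetic equation, the entropy production takes the place of the Dirichlet integral, and a second difficulty appears in every dimension. The entropy production controls the distance to local equilibria uniformly only where the gas stays near a fixed non-degenerate state. It vanishes on vacuum and on saturated states. So one has to rule out that, along the approximation, the obstacle becomes surrounded by a larger and larger region on which the estimates say nothing.

\medskip

Historically, the exterior problem for the Boltzmann equation was first solved by Ukai and Asano \cite{UA1,UA2}, in space, for a convex obstacle and small $u$. Esposito, Guo and Marra \cite{EGM} constructed such flows for small Mach and Knudsen numbers and justified their incompressible limit; see also \cite{Lorentz}. These results are perturbative. For large data, Arkeryd and Nouri \cite{AN} solved the stationary equation in a bounded domain, with prescribed inflow and a kernel truncated at small velocities. For fermions, the large data Cauchy problem goes back to Dolbeault \cite{Dolbeault} and Lions \cite{Lions}, and Allemand \cite{Allemand} treated domains with a specular wall. Stationary solutions of a quantum relaxation model in a slab are constructed in \cite{BY}. We have not found in the literature an existence theorem for a kinetic flow past an impermeable body, or past a plane body, with large data.

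\medskip

In this work, we solve \eqref{eq:problem} with large data when the velocities range over a ball $U\subset\R^3$ of arbitrary radius. If $d=2$ and $M$ is supersonic, or if $d=3$ and $M$ is arbitrary, there is a solution with
\[
\tr f\in L^2(\Omega\times U),\qquad f-M\in L^6(\Omega\times U).
\]
In the plane, $f-M$ is moreover uniformly square integrable on strips transverse to the stream, and it decays exponentially upstream. These are Theorems~\ref{thm:plane} and~\ref{thm:space}. The obstacle is any compact set with $C^1$ boundary. The kernel may be that of hard spheres at any Knudsen number, and the wall may reflect specularly or diffusely.

The main step is a uniform bound on the measure of the set of points $x$ at which $f(x,\cdot)$ is far from $M$. In the plane, we use that the flux of relative entropy is coercive near a supersonic state. This sign property is classical for half-space problems \cite{CGS,UYY}. We combine it with a comparison along transport lines, directed upstream, at a length scale that carries little dissipation. In space, we prove an estimate at a point which only involves a cone issued from that point, and we conclude by a geometric argument. No regularity of $f$ is used.

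\medskip

Both the Pauli bound $f\le1$ and the bound on the velocities are essential to our proofs, and our constants depend on the radius of $U$. So we do not solve the problem for the classical Boltzmann equation, nor for unbounded velocities. We also leave open the subsonic case in the plane, and we make no claim of uniqueness.

\section{Functional spaces}

Fix $V>0$ and let $U=\{v\in\R^3: |v|<V\}$. The position $x$ belongs to $\R^d$, $d\in\{2,3\}$. When $d=2$, we view $\R^2$ as a subspace of $\R^3$, and the third component of $v$ is ignored in the expressions $x+sv$ and $\tr$.

The obstacle $K$ is the closure of a bounded open set with $C^1$ boundary, $K\subset B(0,R_0)$, and $\Omega=\R^d\setminus K$. Let $n$ be the unit normal pointing into $K$. We equip
\[
\gamma_\pm=\{(x,v)\in\partial K\times U: \pm v\cdot n(x)>0\}
\]
with the finite measure $\mathrm{d}\gamma=|v\cdot n|\dd S(x)\dd v$. We denote by $\cX$, $\cX_+$, $\cX_-$ the sets of measurable functions with values in $[0,1]$ on $\Omega\times U$, $\gamma_+$, $\gamma_-$. They are convex, and they are compact and metrizable for the weak-$\star$ topology of $L^\infty$, which is the topology we use on them.

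The symbol $\|\cdot\|$ stands for the norm of $L^2(U)$, and $\|\cdot\|_q$ for the $L^q$ norm in all the variables. Let
\[
\cN=\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}
\]
and let $P$ be the orthogonal projection of $L^2(U)$ onto $\cN$. For a function $g(x,v)$ we write $g(x)=g(x,\cdot)$ and, throughout the article,
\begin{equation}\label{eq:Spr}
S=\tr g,\qquad p=Pg,\qquad r=g-p.
\end{equation}
All norms on $\cN$ are equivalent. In particular $|p(x,v)|\le C\|g(x)\|$, and $p$ and $r$ are bounded if $|g|\le1$.

\section{Review on transport and transfer of regularity}

We use the standard facts on the transport operator, see \cite{Bardos} or \cite[Chapter~9]{CIP}. Almost every line meets $\partial K$ transversally at finitely many points, and $\mathrm{d}\gamma$ is the measure induced on these points. If $f$ and $\tr f$ are bounded on $\Omega\times U$, then $s\mapsto f(x+sv,v)$ is Lipschitz on almost every segment of $\Omega$. Hence the chain rule holds, $f$ has traces $f_\pm$ on $\gamma_\pm$, and
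\begin{equation}\label{eq:green}
\iint_{\Omega\times U}\big(\varphi\,\tr f+f\,\tr\varphi\big)\dd x\dd v=\int_{\gamma_+}\varphi f_+\dd\gamma-\int_{\gamma_-}\varphi f_-\dd\gamma
\end{equation}
for Lipschitz functions $\varphi(x)$ such that $\varphi$ and $\nabla\varphi$ are integrable.

Let $\tau(x,v)\in(0,\infty]$ be the first $s>0$ with $x-sv\in\partial K$. For $\lambda>0$, $G\in\cX$ and $\phi\in\cX_-$, the formula
\begin{equation}\label{eq:duhamel}
f(x,v)=\int_0^\tau\lambda e^{-\lambda s}G(x-sv,v)\dd s+e^{-\lambda\tau}\phi(x-\tau v,v)
\end{equation}
defines $f\in\cX$ with $\lambda f+\tr f=\lambda G$ and $f_-=\phi$. By Fubini's theorem along lines, the map $(G,\phi)\mapsto(f,f_+)$ is weak-$\star$ continuous.

\begin{thm}[Velocity averaging, \cite{GLPS}]\label{thm:averaging}
If $(f_k)$ and $(\tr f_k)$ are bounded in $L^\infty(\Omega\times U)$ and $\psi\in L^\infty(U)$, then the functions $\int_Uf_k\psi\dd v$ form a relatively compact subset of $L^2_{\mathrm{loc}}(\Omega)$.
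\end{thm}

The next lemma is a linear estimate of a familiar type. To apply it one needs a bound on $r$ in the whole space, and this is the bound that the entropy production does not give directly.

\begin{lem}[Kinetic embedding]\label{lem:embedding}
Let $g\in L^2(\R^d\times U)$ with $|g|\le1$ and $\|S\|_2+\|r\|_2\le A$. If $d=2$, assume also that $\int_{a<x_1<a+1}\|g(x)\|^2\dd x\le A^2$ for all $a\in\R$. Then $\|g\|_6\le C(A,V)$.
\end{lem}

\begin{proof}
By compactness, $\|(v\cdot\xi)q\|\ge c|\xi|\,\|q\|$ for $\xi\in\R^d$ and $q$ in the complexification of $\cN$. Taking Fourier transforms in $x$ in the equation $\tr p=S-\tr r$, we get
\[
|\xi|\,\|\hat p(\xi)\|\le C\|\hat S(\xi)\|+C|\xi|\,\|\hat r(\xi)\|.
\]
Let $q=\chi*_xp$, where $\hat\chi$ is smooth, compactly supported and equal to $1$ on the unit ball. Then $\|\nabla_xq\|_2+\|p-q\|_2\le CA$. Thus $g-q$ is bounded in $L^2\cap L^\infty$, hence in $L^6$.

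It remains to estimate the five coefficients $q_i(x)$ of $q$ in a basis of $\cN$. If $d=3$, this is Sobolev's inequality. If $d=2$, the hypothesis on strips and the decay of $\chi$ give $\sup_{x_1}\|q_i(x_1,\cdot)\|_{L^2(\R)}\le CA$. It suffices to integrate in $x_1$ the one-dimensional inequality
\[
\int_\R|q_i|^6\dd x_2\le4\,\|q_i(x_1,\cdot)\|_{L^2(\R)}^4\,\|\partial_2q_i(x_1,\cdot)\|_{L^2(\R)}^2.\qedhere
\]
\end{proof}

\section{Class of collision operators and walls}

For $v,v_*\in\R^3$ and $\sigma\in\Sph^2$, set $z=v-v_*$ and
\[
v'=\frac{v+v_*}2+\frac{|z|}2\sigma,\qquad v_*'=\frac{v+v_*}2-\frac{|z|}2\sigma .
\]
These four velocities are the vertices of a rectangle. As usual, $f$, $f_*$, $f'$, $f_*'$ denote the values of a function at $v$, $v_*$, $v'$, $v_*'$, and we write $\Delta f=f'+f_*'-f-f_*$.

\medskip

\paragraph{\textbf{(B) Kernels}} The kernel $B(z,\sigma)$ depends only on $|z|$ and $z\cdot\sigma$, it is positive almost everywhere, and
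\[
\Lambda=\int_{|z|<2V}\int_{\Sph^2}B(z,\sigma)\dd\sigma\dd z<\infty.
\]
Let $B_U$ be equal to $B$ if the four velocities belong to $U$, and to $0$ otherwise. For $f:U\to[0,1]$, set
\begin{gather*}
Q(f)(v)=\iint B_U\,(F'-F)\dd\sigma\dd v_*,\\
F=ff_*(1-f')(1-f_*'),\qquad F'=f'f_*'(1-f)(1-f_*).
\end{gather*}

\paragraph{\textbf{(W) Walls}} The wall law is a continuous map $\cR:\cX_+\to\cX_-$.

\medskip

The state at infinity is a function $M:U\to(0,1)$ such that $\ell(M)\in\cN$, where $\ell(t)=\log\frac t{1-t}$. The main example is
\begin{equation}\label{eq:FD}
M(v)=\Big(1+\exp\frac{|v-u|^2/2-m}{T}\Big)^{-1},\qquad u\in\R^3,\ m\in\R,\ T>0.
\end{equation}
Note that $M$ and $1-M$ are bounded below on $U$. In the plane we add the following assumption.

\medskip

\paragraph{\textbf{(S) Supersonic states}} For all $q\in\cN\setminus\{0\}$, $\int_Uv_1\,q^2M(1-M)\dd v>0$.

\medskip

\begin{rem}
Condition $\mathbf{(S)}$ says that all characteristic speeds in the direction $x_1$ of the Euler system associated with $Q$ are positive at $M$. See Section~\ref{sec:examples} for its relation with the Mach number.
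\end{rem}

From now on $\mathbf{(B)}$ and $\mathbf{(W)}$ are in force. Unless otherwise indicated, the constants $c,C>0$ depend only on $d,V,B,M,K$.

\subsection{The collision measure}

Let $\mathrm{d}\mu=B_U\dd v\dd v_*\dd\sigma$. This measure is invariant under the exchange of the two particles and under the exchange of pre- and post-collisional velocities. These symmetries act transitively on the four vertices, and
\begin{equation}\label{eq:weakQ}
\int_UQ(f)\psi\dd v=-\frac14\int(F'-F)\,\Delta\psi\dd\mu .
\end{equation}
We also have
\begin{equation}\label{eq:Qbounds}
-\Lambda f\le Q(f)\le\Lambda(1-f).
\end{equation}

Write $v'=v+s\omega_1$ and $v_*'=v+t\omega_2$, where $s,t>0$ and $(\omega_1,\omega_2)$ is an orthonormal pair. If $\theta$ is the angle between $z$ and $\sigma$, then $s=|z|\sin\frac\theta2$ and $t=|z|\cos\frac\theta2$. By rotation invariance,
\begin{equation}\label{eq:carleman}
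\one_{|z|<2V}\,B\dd z\dd\sigma=b(s,t)\dd s\dd t\dd\varpi(\omega_1,\omega_2),
\end{equation}
where $b$ is integrable and $\varpi$ is the invariant probability measure on orthonormal pairs. Consequently there is $k\in L^1(\R^3)$ such that, for any two distinct vertices $w,\tilde w$,
\begin{equation}\label{eq:pairs}
\text{the image of $\mu$ by $(w,\tilde w)$ is at most }k(w-\tilde w)\dd w\dd\tilde w .
\end{equation}

The next two lemmas are known in close forms, see \cite{Lions} for the first and \cite[Chapter~7]{CIP} for the second. We give proofs adapted to our kernels.

\begin{lem}[Weak continuity]\label{lem:weak}
If $f_k\to f$ in $\cX$ and $(\tr f_k)$ is bounded in $L^\infty$, then $Q(f_k)\to Q(f)$ weak-$\star$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:averaging} and a diagonal argument, every subsequence has a further subsequence along which $f_k(x)\to f(x)$ weak-$\star$ in $L^\infty(U)$ for almost every $x$. So it suffices to treat functions of $v$ alone.

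The terms of degree four cancel in $F'-F$. By \eqref{eq:weakQ} and the symmetries of $\mu$, we have to pass to the limit in integrals
\[
\int W\,a_k(v)\,b_k(v')\,c_k(v_*')\dd\mu,
\]
where $W$ is bounded and $a_k,b_k,c_k$ converge weak-$\star$. It is enough to prove that, for fixed $v$, the integral in $(v_*,\sigma)$ converges to the expected limit, since it then converges in $L^1(U)$.

By \eqref{eq:carleman}, this integral is
\[
\int\Phi\,b_k(v+s\omega_1)\,c_k(v+t\omega_2)\dd s\dd t\dd\varpi
\]
with $\Phi$ integrable. By density we may assume that $\Phi=\Phi_1(s,\omega_1)\Phi_2(t,\omega_2)$, with continuous factors compactly supported in $(0,\infty)\times\Sph^2$. After integration in $s$ and $t$ we obtain $\langle\beta_k,\mathcal F\tilde\beta_k\rangle$, where $\beta_k,\tilde\beta_k$ converge weakly in $L^2(\Sph^2)$ and $\mathcal F$ is the average over the orthogonal great circle. By the Funk-Hecke formula \cite{Groemer}, $\mathcal F$ acts on spherical harmonics of degree $j$ as multiplication by the value at $0$ of the $j$th Legendre polynomial. This tends to $0$, so $\mathcal F$ is compact and the result follows.
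\end{proof}

\begin{lem}[Spectral gap]\label{lem:gap}
For $g\in L^2(U)$, $\|g-Pg\|^2\le C\int(\Delta g)^2\dd\mu$.
\end{lem}

\begin{proof}
Let $\nu(v)$ be the integral of $B$ over the $(v_*,\sigma)$ such that $v_*,v',v_*'\in U$. This function is lower semi-continuous on $\overline U$. It is positive there, as one sees by taking $v_*$ near $0$ and $\sigma$ nearly orthogonal to $v$. Hence $\nu\ge c$.

Expanding the square,
\[
\int(\Delta g)^2\dd\mu=4\int_U\nu g^2\dd v+\langle Lg,g\rangle,
\]
where $L$ is an integral operator whose kernel is dominated by $Ck(v-w)$, by \eqref{eq:pairs}. The part of the kernel where $k\le N$ gives a Hilbert-Schmidt operator, and the remaining part has a norm that tends to $0$ as $N\to\infty$. So $L$ is compact, and it suffices to show that $\Delta g=0$ $\mu$-a.e.\ implies $g\in\cN$.

Since $B>0$ and the condition is invariant under translations, we may mollify $g$ and assume that it is smooth on a slightly smaller ball. Shrinking a rectangle to a point shows that $\nabla^2g(v)(\omega_1,\omega_2)=0$ whenever $\omega_1\perp\omega_2$. Thus $\nabla^2g=a(v)\mathrm{Id}$. For $j\ne i$ we have $\partial_ia=\partial_j(\partial_i\partial_jg)=0$, so $g\in\cN$.
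\end{proof}

\subsection{Entropy production and entropy flux}

For $f:U\to(0,1)$, define
\begin{gather*}
\eta=\ell(f)-\ell(M),\qquad g=\max(-1,\min(1,\eta)),\\
h=f\log\frac fM+(1-f)\log\frac{1-f}{1-M},\qquad
D(f)=\frac14\int(F'-F)\log\frac{F'}F\dd\mu .
\end{gather*}
Then $g$ is a Lipschitz function of $f$, uniformly in $v$. The function $h$ is convex in $f$ with derivative $\eta$, and
\begin{gather}
|f-M|\le|g|\le C|f-M|,\qquad (f-M)\eta\ge\max\big(h,4(f-M)^2\big),\label{eq:elem1}\\
0\le h\le C,\qquad \big|h-\tfrac12M(1-M)g^2\big|\le C|g|^3.\label{eq:elem2}
\end{gather}
Since $\Delta\eta=\log(F'/F)$ and $|F'-F|\le|\log(F'/F)|$, we obtain from \eqref{eq:weakQ} and the Cauchy-Schwarz inequality
\begin{equation}\label{eq:QD}
\int_UQ(f)\,\eta\dd v=-D(f),\qquad \|Q(f)\|^2\le\Lambda\int(F'-F)^2\dd\mu\le4\Lambda D(f).
\end{equation}

\begin{lem}[Coercivity near $M$]\label{lem:coercive}
Let $f:U\to(0,1)$ and $r=g-Pg$.
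\begin{enumerate}
\item There is $\delta_0>0$ such that $\|g\|\le\delta_0$ implies $\|r\|^2\le CD(f)$.
\item For every ball $U'\subset U$ there are $\delta',C'>0$, depending also on $U'$, such that $\|g\|_{L^1(U')}\le\delta'$ implies $\|r\|^2\le C'D(f)$.
\item Assume $\mathbf{(S)}$. There is $\delta\in(0,\delta_0]$ such that, for all $f$,
\[
\int_Uv_1h\dd v\ge c\|g\|^2-CD(f)-C\,\one_{\|g\|>\delta}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $Z=\{v:|g(v)|>1/6\}$. Consider a collision with at most one vertex in $Z$. Then $F+F'\ge c$. Moreover $|\Delta g|\le3/2$, and either $\Delta\eta=\Delta g$ or $|\Delta\eta|\ge1/2$. Hence
\[
(F'-F)\log\frac{F'}F=(F+F')\,\Delta\eta\,\tanh\frac{\Delta\eta}2\ge c(\Delta g)^2.
\]
By \eqref{eq:pairs}, the other collisions have measure at most $6|Z|\,\eps(|Z|)$, where $\eps(t)$ is the supremum of the integrals of $k$ over sets of measure at most $t$. Lemma~\ref{lem:gap} gives
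\[
\|r\|^2\le CD(f)+C|Z|\,\eps(|Z|).
\]
If $\delta_0$ is small, then $|Pg|\le1/12$ and therefore $|Z|\le144\|r\|^2$. Also $|Z|\le36\delta_0^2$, and $\eps(t)\to0$ as $t\to0$. So the last term can be absorbed.

(2) As $\|r\|^2\le|U|$, it suffices by (1) to prove the following: if $g_k\to0$ in $L^1(U')$ and $D(f_k)\to0$, then $\|g_k\|\to0$. Passing to a subsequence, we may assume that $f_k\to M$ a.e.\ on $U'$ and, by \eqref{eq:QD}, that $F_k'-F_k\to0$ $\mu$-a.e. We use the spreading argument familiar from lower bounds for the Boltzmann equation \cite{PW}.

Let $w$ be the centre of $U'$ and suppose that $f_k\to M$ a.e.\ on $B(w,a)\cap U$. Let $v\in B(w,\sqrt2a)\cap U$. If $v_*=w$ and $\sigma$ is orthogonal to $v-w$ and $v+w$, then
\[
|v'-w|^2=|v_*'-w|^2=\tfrac12|v-w|^2,\qquad |v'|^2=|v_*'|^2=\tfrac12(|v|^2+|w|^2).
\]
So the three vertices other than $v$ belong to $B(w,a)\cap U$ for an open set of $(v_*,\sigma)$. For almost every such collision, $F_k'-F_k$ is an affine function of $f_k(v)$ whose coefficients converge, and the limiting affine function has non-zero slope and vanishes at $M(v)$. Hence $f_k\to M$ a.e.\ on $B(w,\sqrt2a)\cap U$. Finitely many steps cover $U$.

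(3) If $\|g\|>\delta$, this follows from $h\le C$. If $\|g\|\le\delta$, then
\[
\int_U|g|^3\dd v\le C\delta\|Pg\|^2+C\|r\|^2 .
\]
By \eqref{eq:elem2} and $\mathbf{(S)}$,
\[
\int_Uv_1h\dd v\ge(c-C\delta)\|Pg\|^2-C\|Pg\|\,\|r\|-C\|r\|^2.
\]
We choose $\delta$ small and apply Young's inequality and (1).
\end{proof}

\section{Damped solutions: a priori properties}

\begin{defn}[Steady solutions]\label{def:solution}
A function $f\in\cX$ is a \emph{steady solution} if $\tr f=Q(f)$ in the sense of distributions on $\Omega\times U$ and $f_-=\cR f_+$.
\end{defn}

The traces exist because $Q(f)$ is bounded. To enforce the condition at infinity we first solve, for $0<\alpha\le1$, the damped problem
\begin{equation}\label{eq:damped}
\tr f=Q(f)+\alpha(M-f),\qquad f_-=(1-\alpha)\cR f_++\alpha M .
\end{equation}

\begin{prop}[Existence with damping]\label{prop:damped}
Problem \eqref{eq:damped} has a solution $f\in\cX$ such that $c_\alpha\le f\le1-c_\alpha$ for some $c_\alpha>0$.
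\end{prop}

\begin{proof}
Let $\lambda=\Lambda+1$. Given $(G,\phi)\in\cX\times\cX_-$, define $f$ by \eqref{eq:duhamel} and set
\[
\Psi(G,\phi)=\Big(f+\lambda^{-1}\big(Q(f)+\alpha(M-f)\big),\ (1-\alpha)\cR f_++\alpha M\Big).
\]
By \eqref{eq:Qbounds}, both components lie between $\alpha M/\lambda$ and $1-\alpha(1-M)/\lambda$. The map $\Psi$ is continuous by $\mathbf{(W)}$ and Lemma~\ref{lem:weak}, since $|\tr f|\le\lambda$. By the Schauder-Tychonoff theorem it has a fixed point. The corresponding $f$ solves \eqref{eq:damped}, and it inherits the two bounds through \eqref{eq:duhamel}.
\end{proof}

For such a solution, we introduce the dissipation and the flux of relative entropy,
\[
e(x)=D(f(x))+\alpha\int_U(f-M)\eta\dd v,\qquad J(x)=\int_Uv\,h\dd v .
\]

\begin{prop}[A priori estimates]\label{prop:apriori}
Let $f$ be as in Proposition~\ref{prop:damped}. Then $f-M\in L^2(\Omega\times U)$ and $J\in L^1(\Omega)$. Moreover, with constants independent of $\alpha$,
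\begin{equation}\label{eq:ebound}
\int_\Omega e\dd x\le C,\qquad \|\tr f(x)\|^2\le Ce(x)\quad\text{a.e.},
\end{equation}
and for every bounded Lipschitz function $\varphi$ on $\R^d$,
\begin{equation}\label{eq:balance}
\Big|\int_\Omega\varphi\,e\dd x-\int_\Omega\nabla\varphi\cdot J\dd x\Big|\le C\sup_{\partial K}|\varphi| .
\end{equation}
\end{prop}

\begin{rem}
No entropy inequality is required of $\cR$. The boundary terms are controlled by $0\le h\le C$ alone, and this is why impermeable walls are allowed.
\end{rem}

\begin{proof}
The chain rule and \eqref{eq:QD} give $\int_U\tr h\dd v=-e$, and $e$ is bounded because $c_\alpha\le f\le1-c_\alpha$. Applying \eqref{eq:green} to $h$, we obtain \eqref{eq:balance} when $\varphi$ and $\nabla\varphi$ are integrable.

Take $\varphi=\exp(-\eps|x|)$ with $\eps V\le\alpha/2$. By \eqref{eq:elem1}, $|J|\le Ve/\alpha$, so that $|\nabla\varphi\cdot J|\le\varphi e/2$ and $\int\varphi e\dd x\le C$. Letting $\eps\to0$ gives $\int e\dd x\le C$. It follows that $J\in L^1$ and, by \eqref{eq:elem1}, that $f-M\in L^2$. For general $\varphi$, apply \eqref{eq:balance} to $\varphi\exp(-\eps|x|)$ and let $\eps\to0$. The pointwise bound in \eqref{eq:ebound} follows from \eqref{eq:damped}, \eqref{eq:QD} and \eqref{eq:elem1}.
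\end{proof}

\section{The set far from equilibrium}\label{sec:badset}

This section is independent of the collision operator. We are given $A\ge1$, $\delta>0$ and a function $g$ such that, with the notation \eqref{eq:Spr},
\begin{equation}\label{eq:A1}
g\in L^2(\R^d\times U),\qquad |g|\le1,\qquad \|S\|_2\le A.
\end{equation}
We consider a set $\cB\subset\R^d$ of points at which $g(x)$ is larger than $\delta$, in a sense specified below, and we assume that
\begin{equation}\label{eq:A2}
\int_{\R^d\setminus\cB}\|r(x)\|^2\dd x\le A^2 .
\end{equation}
The measure of $\cB$ is finite because $g\in L^2$. Our aim is to bound it independently of $\|g\|_2$. In this section, constants depend only on $A$, $\delta$ and $V$.

\subsection{The plane}

Here $d=2$ and $\cB=\{x:\|g(x)\|>\delta\}$.

\begin{prop}[Size of $\cB$ in the plane]\label{prop:plane}
Assume \eqref{eq:A1}, \eqref{eq:A2} and, for all $a<b$,
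\begin{equation}\label{eq:A3}
\int_{a<x_1<b}\|g(x)\|^2\dd x\le A^2\big(1+b-a+|\cB\cap\{a<x_1<b\}|\big).
\end{equation}
Then $|\cB|\le C$.
\end{prop}

We need the following lemma. For $v_1\ne0$, let $v^-$ be the one of the two vectors $\pm(v_1,v_2)$ whose first component is negative. For $\rho>0$ set
\[
Y_\rho(x,v)=\min\Big(2,\int_0^\rho|S(x+tv^-,v)|\dd t\Big).
\]

\begin{lem}[Upstream comparison]\label{lem:upstream}
Assume \eqref{eq:A1}. Let $X\in\R$, $H=\{x_1<X\}$ and $E=\cB\cap H$. For all $\rho>0$,
\[
|E|\le C\iint_{E\times U}Y_\rho^2+C\int_{H\setminus\cB}\|r\|^2+\frac{C|E|}{\rho^2}\,\sup_{b\le X}\int_{b-V\rho<x_1<b}\|g\|^2 .
\]
\end{lem}

\begin{proof}
For $0<s<\rho$ we have $|g(x,v)|\le Y_\rho(x,v)+|g(x+sv^-,v)|$. Averaging in $s$,
\[
\delta^2|E|\le2\iint_{E\times U}Y_\rho^2+\frac4\rho\int_{\rho/2}^\rho\iint_{E\times U}|g(x+sv^-,v)|^2\dd x\dd v\dd s .
\]
For every $y$,
\[
|g(y,v)|^2\le C\|g(y)\|^2+2|r(y,v)|^2\,\one_{y\notin\cB}.
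\]
Indeed, on $\cB$ we have $|g|\le1\le\|g(y)\|/\delta$, and outside $\cB$ we write $g=p+r$.

We insert this with $y=x+sv^-$, which belongs to $H$ if $x\in E$. In the term containing $r$, we integrate first in $x$ and obtain the second term of the statement. In the other one, we integrate first in $v$. The image of $\mathrm{d}v$ under $v\mapsto x+sv^-$ has density at most $16V/\rho^2$, and it is carried by the strip $x_1-V\rho<y_1<x_1$. This gives the third term.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:plane}]
Let $\kappa,\eps\in(0,1)$ be small, with $1/\eps$ an integer.

\smallskip
\emph{Step 1 (choice of the scale).} For $k=1,\dots,1/\eps$, the sets where $\eps^{2k+1}<|S|\le\eps^{2k-1}$ are disjoint. On one of them, the integral of $S^2$ is at most $\eps A^2$. We fix this $k$ and let $\rho=\eps^{-2k}$, so that $\eps^{-2}\le\rho\le\eps^{-2/\eps}$. Split $S=S_1+S_2+S_3$ according to whether
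\[
|S|\le\frac\eps\rho,\qquad \frac\eps\rho<|S|\le\frac1{\eps\rho},\qquad |S|>\frac1{\eps\rho},
\]
and let $T_i(x,v)=\int_0^\rho|S_i(x+tv^-,v)|\dd t$. Then
\[
T_1\le\eps,\qquad \|T_2\|_2^2\le\rho^2\|S_2\|_2^2\le\eps A^2\rho^2,\qquad \|T_3\|_1\le\rho\|S_3\|_1\le\eps A^2\rho^2 .
\]
Since $Y_\rho\le T_1+T_2+\min(2,T_3)$, we have $Y_\rho^2\le3T_1^2+3T_2^2+6T_3$. So for any measurable set $E$,
\begin{equation}\label{eq:Ybound}
\iint_{E\times U}Y_\rho^2\le3\eps^2|U|\,|E|+9\eps A^2\rho^2 .
\end{equation}

\emph{Step 2 (conclusion).} Suppose that $|\cB|>\kappa\rho^2$. As $|\cB|$ is finite, there is $X$ such that $E=\cB\cap\{x_1<X\}$ has measure exactly $\kappa\rho^2$. By \eqref{eq:A3}, the supremum in Lemma~\ref{lem:upstream} is at most $A^2(1+V\rho+\kappa\rho^2)$. We apply that lemma, use \eqref{eq:Ybound} and \eqref{eq:A2}, and divide by $|E|$:
\[
1\le C\Big(\eps^2+\frac\eps\kappa+\frac1{\kappa\rho^2}+\frac1\rho+\kappa\Big).
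\]
Here $C$ does not depend on $\kappa$ or $\eps$, and $\rho\ge\eps^{-2}$. Choosing first $\kappa$ and then $\eps$ small gives a contradiction. With these choices, $|\cB|\le\kappa\rho^2\le\eps^{-4/\eps}$.
\end{proof}

\subsection{The space}

Here $d=3$. Fix two non-empty open convex cones $\Gamma_1,\Gamma_2$ with vertex $0$, whose closures meet only at $0$ and are contained in $\{z_3>0\}\cup\{0\}$. Fix balls $U_j$ with $\overline{U_j}\subset\Gamma_j\cap U$, and let
\begin{equation}\label{eq:B3}
\cB=\{x:\|g(x)\|_{L^1(U_j)}>\delta\text{ for }j=1\text{ and }j=2\}.
\end{equation}

\begin{prop}[Size of $\cB$ in space]\label{prop:space}
Assume \eqref{eq:A1} and \eqref{eq:A2}. Then $|\cB|\le C$.
\end{prop}

For $w\ge0$ on $\R^3$, set
\[
I_jw(x)=\int_{\Gamma_j}\frac{w(x+z)}{(1+|z|)^2}\dd z,\qquad Iw(x)=\int_{\R^3}\frac{w(x+z)}{(1+|z|)^2}\dd z .
\]
If $w\in L^2$, then $\|Iw\|_6\le C\|w\|_2$ by the Hardy-Littlewood-Sobolev inequality. Also $Iw$ and $I_jw$ are then continuous and tend to $0$ at infinity, being convolutions of two functions in $L^2$.

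We need two lemmas. The first one uses integration over a cone of rays, as in the classical representation formulas of Smith \cite{Smith}.

\begin{lem}[One-sided estimate]\label{lem:cone}
Assume \eqref{eq:A1} and \eqref{eq:A2}. There is a function $W\ge0$, with norm at most $C$ in $L^2+L^6$, such that for $j=1,2$ and almost every $x$,
\[
\|g(x)\|_{L^1(U_j)}\le W(x)+C\,I_j\one_\cB(x).
\]
\end{lem}

\begin{proof}
Let $r_0=r\,\one_{\R^3\setminus\cB}$, so that $|r-r_0|\le C\one_\cB$. Set
\[
N(x)=\|S(x)\|+\|r_0(x)\|,\qquad Y(x)=\int_U\int_0^1(|S|+|r_0|)(x+sv,v)\dd s\dd v .
\]
By Minkowski's inequality, $\|N\|_2+\|Y\|_2\le C$. We prove the lemma with $W=C(Y+IY+IN)$. Fix $j$.

\smallskip
\emph{Step 1 (short segments).} Let $\vartheta\ge0$ be smooth, compactly supported in $(\frac12,1)$ and of integral $1$. Set $\tilde p(x,v)=\int\vartheta(s)p(x+sv,v)\dd s$. We average the identity
\[
g(x,v)=(p+r)(x+sv,v)-\int_0^sS(x+tv,v)\dd t
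\]
against $\vartheta$ and integrate over $v\in U_j$. As $sv\in\Gamma_j\cap B(0,V)$, this gives
\begin{equation}\label{eq:step1}
\|g(x)-\tilde p(x)\|_{L^1(U_j)}\le CY(x)+CI_j\one_\cB(x).
\end{equation}

\emph{Step 2 (smooth averages of $p$).} Let $\chi\in C_c^\infty(\Gamma_j)$ and $q(x,v)=\int\chi(z)p(x+z,v)\dd z$. We claim that, with a constant depending also on $\chi$,
\begin{equation}\label{eq:step2}
\|q(x)\|\le CI_j(N+\one_\cB)(x).
\end{equation}
The function $q$ is smooth, it tends to $0$ as $|x|\to\infty$ because $p\in L^2$, and
\[
\tr q(x,v)=\int\chi(z)S(x+z,v)\dd z+\int(v\cdot\nabla\chi)(z)\,r(x+z,v)\dd z .
\]
The left hand side is a polynomial in $v$ of degree at most $3$. Its supremum on $U$ is therefore controlled by its norm in $L^2(U)$, which is at most $C\int_{\operatorname{supp}\chi}(N+\one_\cB)(x+z)\dd z$. Integrating along the ray $x+sv$, $s>0$, and then over $v\in U_j$, we find
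\begin{gather*}
\|q(x)\|\le C\|q(x)\|_{L^1(U_j)}\le C\int(N+\one_\cB)(x+y)\,\beta(y)\dd y,\\
\beta(y)=\int_{U_j}\int_0^\infty\one_{\operatorname{supp}\chi}(y-sv)\dd s\dd v .
\end{gather*}
The function $\beta$ vanishes outside $\Gamma_j$. The integral in $s$ is bounded, and for large $|y|$ it vanishes unless the angle between $v$ and $y$ is at most $C/|y|$. So $\beta(y)\le C(1+|y|)^{-2}$, and \eqref{eq:step2} follows.

\smallskip
\emph{Step 3 (pointwise values of $p$).} Write $p(x,v)=\sum_ip_i(x)\epsilon_i(v)$ in a basis $(\epsilon_i)$ of $\cN$. For $\psi\in C_c^\infty(U_j)$,
\[
\int\psi\,\tilde p\dd v=\sum_i\int\chi_i(z)p_i(x+z)\dd z,\qquad \chi_i(z)=\int\vartheta(s)s^{-3}(\psi\epsilon_i)(z/s)\dd s,
\]
and $\chi_i\in C_c^\infty(\Gamma_j)$. By \eqref{eq:step1} and \eqref{eq:step2},
\[
\Big|\int\psi\,g(x)\dd v\Big|\le C(Y+IN+I_j\one_\cB)(x).
\]
We take $\psi=\psi_0\epsilon_i$, with $\psi_0\in C_c^\infty(U_j)$ non-negative and not identically zero. These five linear forms define a norm on $\cN$, and $p=g-r$. Hence
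\begin{equation}\label{eq:step3}
\|p(x)\|\le C(Y+N+IN+\one_\cB+I_j\one_\cB)(x).
\end{equation}

\emph{Step 4 (conclusion).} We have
\[
\|\tilde p(x)\|_{L^1(U_j)}\le C\int_{\Gamma_j\cap B(0,V)}\|p(x+z)\|\dd z .
\]
Since $\Gamma_j+\Gamma_j\subset\Gamma_j$, for $w\ge0$,
\[
\int_{\Gamma_j\cap B(0,V)}(w+I_jw)(x+z)\dd z\le CI_jw(x),
\]
and the same holds with $I$ in place of $I_j$. It remains to insert \eqref{eq:step3} and to use \eqref{eq:step1}.
\end{proof}

\begin{lem}[Sets with few exposed points]\label{lem:geometry}
Let $\kappa>0$ and $m\ge1$. Let $E\subset\R^3$ be compact, and let $Z\subset\R^3$ be covered by $m$ closed balls of radius $2$. Assume that
\[
I_1\one_E\ge\kappa\quad\text{and}\quad I_2\one_E\ge\kappa\qquad\text{on }E\setminus Z.
\]
Then $|E|\le C(\kappa,m)$.
\end{lem}

\begin{proof}
The closed cones have no common direction. So there is $b\ge2$ such that, if $|y-x|\ge ba$, the ball $\overline B(x,a)$ meets at most one of the sets $y+\overline{\Gamma_1}$ and $y+\overline{\Gamma_2}$. Choose an increasing function $L$ on $[2,\infty)$ with
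\begin{equation}\label{eq:L}
L(a)\ge4ba,\qquad m\,|B(0,ba)|\,\big(L(a)/4\big)^{-2}<\kappa .
\end{equation}

Start with the given balls and $a=2$. If two centres are at distance less than $L(a)$, remove one of them and replace $a$ by $a+L(a)$. After fewer than $m$ steps we reach a covering
\[
Z\subset\bigcup_i\overline B(x_i,a),\qquad |x_i-x_k|\ge L(a)\ \text{ for }i\ne k,\qquad a\le C(\kappa,m).
\]
It suffices to show that the compact set $E'=E\setminus\bigcup_iB(x_i,ba)$ is empty.

If not, let $y$ maximize the third coordinate on $E'$. Number the centres so that $x_1$ is nearest to $y$, and choose $j$ such that $y+\overline{\Gamma_j}$ does not meet $\overline B(x_1,a)$. Let $y'$ maximize the third coordinate on the non-empty compact set
\[
E\cap\big(y+\overline{\Gamma_j}\big)\cap\big(\{y\}\cup\overline B(x_1,ba)\big).
\]
For $i\ge2$ we have $|y'-x_i|\ge L(a)/2$, whether $y'=y$ or $y'\in\overline B(x_1,ba)$. Also $y'\notin\overline B(x_1,a)$. Thus $y'\in E\setminus Z$.

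The cone $y'+\Gamma_j$ is contained in $y+\overline{\Gamma_j}$, and its points are strictly higher than $y'$ and $y$. So it meets neither $E'$ nor $E\cap B(x_1,ba)$. Its intersection with $E$ is therefore contained in the balls $B(x_i,ba)$, $i\ge2$, which are at distance at least $L(a)/4$ from $y'$. By \eqref{eq:L}, $I_j\one_E(y')<\kappa$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:space}]
Let $W$ be given by Lemma~\ref{lem:cone} and let $\Sigma=\{W>\delta/2\}$. Then $|\Sigma|\le C$. Set $E_0=\cB\setminus\Sigma$. By that lemma and \eqref{eq:B3}, there is $\kappa=\kappa(A,\delta,V)>0$ such that
\[
I_j\one_{E_0}+I\one_\Sigma\ge I_j\one_\cB\ge2\kappa\quad\text{a.e.\ on }E_0,\qquad j=1,2 .
\]
Define
\[
Z=\{I\one_\Sigma\ge\kappa\},\qquad E=Z\cup\{I_1\one_{E_0}\ge\kappa\text{ and }I_2\one_{E_0}\ge\kappa\}.
\]
These sets are compact, since $\Sigma$ and $E_0$ have finite measure. Up to a null set, $E_0\subset E$. Hence $I_j\one_E\ge\kappa$ on $E\setminus Z$.

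If $x\in Z$, then $I\one_\Sigma\ge\kappa/4$ on $B(x,1)$. As $\|I\one_\Sigma\|_6\le C$, a $2$-separated subset of $Z$ has at most $C$ points. So $Z$ is covered by at most $C$ closed balls of radius $2$. Lemma~\ref{lem:geometry} gives $|E|\le C$, and $|\cB|\le|\Sigma|+|E|$.
\end{proof}

\section{Existence of steady flows}

We can now state and prove the main results.

\begin{thm}[Supersonic flows in the plane]\label{thm:plane}
Let $d=2$ and assume $\mathbf{(B)}$, $\mathbf{(W)}$ and $\mathbf{(S)}$. There is a steady solution $f$ such that
\begin{gather}
\|\tr f\|_{L^2(\Omega\times U)}+\|f-M\|_{L^6(\Omega\times U)}\le C,\label{eq:main}\\
\sup_{a\in\R}\int_{\Omega\cap\{a<x_1<a+1\}}\|f(x)-M\|^2\dd x\le C,\label{eq:strips}\\
\int_{\Omega\cap\{x_1<X\}}\|f(x)-M\|^2\dd x\le C\exp(-c|X|),\qquad X\le0.\label{eq:decay}
\end{gather}
\end{thm}

\begin{thm}[Flows in space]\label{thm:space}
Let $d=3$ and assume $\mathbf{(B)}$ and $\mathbf{(W)}$. For every equilibrium $M$ there is a steady solution $f$ satisfying \eqref{eq:main}.
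\end{thm}

\begin{rem}
In both cases the condition at infinity holds in the following two senses. First, by \eqref{eq:main},
\[
\int_{B(x,1)}\int_U|f-M|\dd v\dd y\to0\quad\text{as }|x|\to\infty.
\]
So the local averages of the density, momentum and energy converge uniformly to those of $M$. Second, for almost every $(x,v)$,
\[
f(x+sv,v)\to M(v)\quad\text{as }s\to\pm\infty,
\]
because the difference is Lipschitz in $s$ and belongs to $L^6$ for large $|s|$. Also, by \eqref{eq:weakQ}, the local conservation laws of mass, momentum and energy hold in $\Omega$.
\end{rem}

\begin{proof}[Proof of Theorems~\ref{thm:plane} and~\ref{thm:space}]
We first prove the estimates for the solution $f=f_\alpha$ of Proposition~\ref{prop:damped}, with constants independent of $\alpha$.

Let $\zeta(x)$ be smooth, with values in $[0,1]$, equal to $0$ on $B(0,R_0)$ and to $1$ outside $B(0,2R_0)$. In this proof, $g$ denotes the truncation $\max(-1,\min(1,\eta))$ multiplied by $\zeta$ and extended by $0$ to $\R^d\times U$. Outside $B(0,2R_0)$ we have $|f-M|\le|g|$ and $\|S(x)\|^2\le Ce(x)$, by \eqref{eq:elem1}, \eqref{eq:ebound} and the chain rule. Inside this ball, $g$, $S$ and $r$ are bounded. So Proposition~\ref{prop:apriori} yields \eqref{eq:A1} and the bound on $\tr f$ in \eqref{eq:main}.

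\smallskip
\emph{Step 1 ($d=3$).} Take for $\delta$ the smaller of the two numbers $\delta'$ given by Lemma~\ref{lem:coercive}(2) for $U_1$ and $U_2$, and define $\cB$ by \eqref{eq:B3}. Then $\|r\|^2\le Ce$ outside $\cB\cup B(0,2R_0)$, so \eqref{eq:A2} holds. Proposition~\ref{prop:space} gives $|\cB|\le C$, whence $\|r\|_2\le C$. By Lemma~\ref{lem:embedding}, $\|g\|_6\le C$, and \eqref{eq:main} follows.

\smallskip
\emph{Step 2 ($d=2$).} Take $\delta$ from Lemma~\ref{lem:coercive}(3) and let $\cB=\{\|g(x)\|>\delta\}$. Outside $B(0,2R_0)$, Lemma~\ref{lem:coercive} gives
\begin{equation}\label{eq:pointwise}
\|r\|^2\,\one_{\R^2\setminus\cB}\le Ce,\qquad c\|g\|^2\le J_1+Ce+C\one_\cB .
\end{equation}
In particular \eqref{eq:A2} holds. We apply \eqref{eq:balance} with $\varphi=\min\big((x_1-a)_+,b-a\big)$ and obtain
\[
\int_{\Omega\cap\{a<x_1<b\}}J_1\dd x\le C(b-a).
\]
Together with \eqref{eq:pointwise} and $|J|\le C$, this proves \eqref{eq:A3}. Proposition~\ref{prop:plane} gives $|\cB|\le C$. Then $\|r\|_2\le C$, and \eqref{eq:A3} gives \eqref{eq:strips}. Lemma~\ref{lem:embedding} applies and yields \eqref{eq:main}.

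\smallskip
\emph{Step 3 (decay upstream for $d=2$).} For $X\le-2R_0$, let $H=\{x_1<X\}$ and
\[
\cE(X)=\int_He\dd x,\qquad \Phi(X)=\int_H(X-x_1)\,e\dd x,\qquad \Theta(X)=\int_H\|g\|^2\dd x .
\]
We apply \eqref{eq:balance} with $\varphi=\min\big((X-x_1)_+,L\big)$, which vanishes on $\partial K$, and let $L\to\infty$. Since $J\in L^1$, this gives $\Phi(X)=-\int_HJ_1\dd x$. By \eqref{eq:pointwise},
\begin{equation}\label{eq:upstream}
\Phi(X)+c\,\Theta(X)\le C\cE(X)+C|\cB\cap H| .
\end{equation}
In particular $\Phi$ and $\Theta$ are bounded by $C$.

The segments in the definition of $Y_\rho(x,v)$ stay in $H$ when $x\in H$. Hence
\[
\iint_{H\times U}Y_\rho^2\le\rho^2\int_H\|S\|^2\le C\rho^2\cE(X),
\]
and Lemma~\ref{lem:upstream} gives
\[
|\cB\cap H|\le C(\rho^2+1)\cE(X)+C\rho^{-2}\,\Theta(X)\,|\cB\cap H| .
\]
Fixing $\rho$ large, we get $|\cB\cap H|\le C\cE(X)$. As $\Phi'=\cE$, inequality \eqref{eq:upstream} becomes
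\[
\Phi+c\,\Theta\le C\Phi'\quad\text{on }(-\infty,-2R_0).
\]
Therefore $\Phi(X)\le C\exp(-c|X|)$. For $X\le-2R_0-1$ we deduce
\[
\Theta(X)\le C\cE(X)\le C\Phi(X+1)\le C\exp(-c|X|).
\]
This is \eqref{eq:decay} for these $X$, and the remaining range follows from \eqref{eq:strips}.

\smallskip
\emph{Step 4 (passage to the limit).} Let $(G_\alpha,\phi_\alpha)$ be the fixed point that defines $f_\alpha$. Along a sequence $\alpha\to0$, it converges to some $(G,\phi)$ in $\cX\times\cX_-$. Define $f$ from $(G,\phi)$ by \eqref{eq:duhamel}. Then $f_\alpha\to f$ in $\cX$ and $(f_\alpha)_+\to f_+$ in $\cX_+$. By Lemma~\ref{lem:weak} and $\mathbf{(W)}$,
\[
G=f+\lambda^{-1}Q(f),\qquad \phi=\cR f_+ .
\]
Thus $f$ is a steady solution. The estimates pass to the limit by weak lower semi-continuity of the norms.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Kernels}

Hard spheres correspond to $B=|z|/\mathrm{Kn}$, and $\mathbf{(B)}$ holds for every Knudsen number $\mathrm{Kn}>0$. So do the kernels $B=|z|^\gamma b(\cos\theta)$ with $\gamma>-3$ and $b$ positive and integrable on the sphere. If the Pauli bound is written $0\le f\le1/\eps$, then replacing $f$ by $\eps f$ only multiplies $B$ by a constant. Every value $\eps>0$ of the quantum parameter is therefore covered.

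\subsection{Walls}

Specular reflection, bounce-back and elastic diffuse reflection are given by
\begin{gather*}
\cR f_+(x,v)=f_+\big(x,v-2(v\cdot n)n\big),\qquad \cR f_+(x,v)=f_+(x,-v),\\
\cR f_+(x,v)=\frac1\pi\int_{\omega\in\Sph^2,\ \omega\cdot n>0}f_+(x,|v|\omega)\,\omega\cdot n\dd\omega .
\end{gather*}
Each of these operators maps $\cX_+$ to $\cX_-$ and is the adjoint of a bounded operator between the $L^1(\mathrm{d}\gamma)$ spaces, so it satisfies $\mathbf{(W)}$. For each of them, the fluxes of mass and energy through the wall vanish. Convex combinations with coefficients depending measurably on $x$ are allowed too, and so is a prescribed emission.

\subsection{Supersonic streams}

Let $M$ be given by \eqref{eq:FD} on all of $\R^3$, with $u=(u_1,0,0)$, and set $w=v-u$. Its density, pressure and speed of sound are
\[
\varrho=\int_{\R^3}M\dd v,\qquad \mathsf p=\frac13\int_{\R^3}|w|^2M\dd v,\qquad c_s=\sqrt{\frac{5\mathsf p}{3\varrho}} .
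\]

\begin{lem}\label{lem:mach}
If $u_1>c_s$, then $\mathbf{(S)}$ holds for all sufficiently large $V$.
\end{lem}

\begin{proof}
Write $\langle\psi\rangle=\int_{\R^3}\psi M(1-M)\dd v$. Since $wM(1-M)=-T\nabla M$, integration by parts gives $\langle|w|^2\rangle=3T\varrho$ and $\langle|w|^4\rangle=15T\mathsf p$. Thus $c_s^2=\langle|w|^4\rangle/(3\langle|w|^2\rangle)$.

Let $q=b\cdot w+q_0\in\cN$, with $q_0$ a radial function of $w$. By symmetry and the Cauchy-Schwarz inequality,
\[
|\langle w_1q^2\rangle|=\tfrac23\,|b_1|\,|\langle|w|^2q_0\rangle|\le2c_s\langle b_1^2w_1^2\rangle^{1/2}\langle q_0^2\rangle^{1/2}\le c_s\langle q^2\rangle .
\]
Hence $\langle v_1q^2\rangle\ge(u_1-c_s)\langle q^2\rangle$. The quadratic form in $\mathbf{(S)}$ converges to this positive definite form on $\cN$ as $V\to\infty$.
\end{proof}

\begin{cor}[Hard spheres past a cylinder]
Let $M$ be a Fermi-Dirac distribution \eqref{eq:FD} with $u=(u_1,0,0)$ and Mach number $u_1/c_s>1$, and let $V$ be large enough, depending only on $M$. For every compact plane obstacle with $C^1$ boundary and every Knudsen number, the hard-sphere equation with velocities in $U$ has a steady solution that satisfies the specular reflection condition and \eqref{eq:main}--\eqref{eq:decay}. The same holds with elastic diffuse reflection.
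\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:mach} and Theorem~\ref{thm:plane}.
\end{proof}

\end{document}
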